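\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Regularized piecewise linear systems can have infinitely many limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huzak and Kristiansen proved that the number of limit cycles of regularized piecewise quadratic systems is unbounded. In this paper, we settle the piecewise linear case with monotone regularization, which had remained open. We give two linear vector-fields with a visible-invisible two-fold, and a single regularization function, such that the regularized system has infinitely many hyperbolic limit cycles for every $\eps>0$. For small $\eps$, such a function exists for every generic piecewise linear two-fold of type $VI_3$, and one of the two vector-fields may even be taken constant. We also show that the number of limit cycles of size $\OO(1)$ is unbounded. This holds for canard cycles, for crossing cycles, and for one explicit analytic regularization function.

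\bigskip
\noindent\textbf{keywords.} Limit cycles, piecewise linear systems, regularization, two-folds, canards, Li\'enard equations
\end{abstract}
\maketitle

\section{Introduction}
This paper is about planar systems of the form
\begin{equation}\label{reg}
\dot z=Z_+(z)\,\phi(y\eps^{-1})+Z_-(z)\,\bigl(1-\phi(y\eps^{-1})\bigr),\qquad z=(x,y)\in\R^2,\quad \eps>0,
\end{equation}
where $Z_\pm=(X_\pm,Y_\pm)$ are smooth vector-fields. Throughout, ``smooth'' means $C^\infty$ and ``linear'' means of degree at most one. As in \cite{HK23}, a smooth function $\phi:\R\to\R$ is a \emph{regularization function} if
\begin{itemize}
\item[(A1)] $\phi(-\infty)=0$ and $\phi(\infty)=1$;
\item[(A2)] $\phi'>0$ on $\R$;
\item[(A3)] the functions $t\mapsto\phi(\pm t^{-1})$, $t>0$, extend smoothly to $t=0$.
\end{itemize}
We also use the \emph{transition functions} of Sotomayor and Teixeira \cite{ST}. These are smooth, equal $0$ on $]-\infty,-1]$ and $1$ on $[1,\infty[$, and satisfy $\phi'>0$ on $]-1,1[$. In both cases, \eqref{reg} tends as $\eps\to0$ to the piecewise smooth system given by $Z_\pm$ in $\pm y>0$, with switching line $\Sigma=\{y=0\}$.

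When $Z_\pm$ are linear, the limit system is piecewise linear (PWL) and has at most eight crossing limit cycles \cite{CFN}. In the spirit of Hilbert's 16th problem, one may ask for a bound for \eqref{reg} as well. Huzak and Kristiansen \cite[Theorem 1.1]{HK23} found a quadratic $Z_+$ and a linear $Z_-$, depending on a parameter $\lambda$, with the following property. For each $k$ there are a regularization function $\phi_k$ and a function $\lambda_c^k(\eps)$ such that \eqref{reg} has at least $k$ limit cycles in a fixed compact set, for all $\eps$ below a threshold depending on $k$. The limit cycles come from zeros of a slow divergence-integral along the canard cycles of a two-fold of type $VI_3$. The linear case was left open.

Later work on the linear case has gone in two directions. On the one hand, at a PWL two-fold the slow divergence-integral has at most one zero unless it vanishes identically. Outside this exceptional case, a compact family of canard cycles produces at most two limit cycles; see \cite{HK24} and the recent paper of Huzak, Kristiansen, Perez and da Silva \cite{HKPS}. On the other hand, any finite number of limit cycles can be obtained by changing the notion of regularization. De Maesschalck, Huzak and Perez \cite{DHP} let the system depend nonlinearly on $\phi$, and Huzak and Perez \cite{HP} used non-monotone functions $\phi$. In both papers $\phi$ depends on the number of limit cycles. The original problem is stated as open in \cite{HP,HKPS}, and \cite{HP} singles it out as the only case where a finite bound might be expected.

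\subsection{Main results}
We therefore ask:

\smallskip
\textit{Is the number of limit cycles of \eqref{reg} bounded when $Z_\pm$ are linear and $\phi$ is monotone?}
\smallskip

We show that it need not even be finite. Our main example is
\begin{equation}\label{model}
Z_+=\begin{pmatrix}2+cy\\ x+\lambda y\end{pmatrix},\qquad Z_-=\begin{pmatrix}-1\\-x\end{pmatrix}.
\end{equation}
It has a $VI_3$ two-fold at the origin. For $\xi>0$, the canard cycle $\Gamma_\xi$ is the union of the segment $[-\xi,\xi]\times\{0\}$ and the arc $y=\frac12(x^2-\xi^2)\le0$. Distances between closed curves are Hausdorff distances.

\begin{theorem}\label{main}
Consider \eqref{model} with $c=0$. There is a regularization function $\phi$ for which the following holds.
\begin{itemize}
\item[(a)] For every $\lambda\neq0$ and every $\eps>0$, system \eqref{reg} has infinitely many hyperbolic limit cycles in the rectangle $|x|\le\sqrt\eps+|\lambda|\eps$, $|y|\le3\eps$.
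\item[(b)] There is a continuous function $\lambda_c$ on $[0,1]$, vanishing only at $0$, with the following property. Given $\xi>0$ and $\varrho>0$, there is $C>0$ such that, for all small $\eps>0$ and $0<|\lambda|\le\lambda_c(\eps)$, system \eqref{reg} has at least $C\eps^{-1/4}$ hyperbolic limit cycles within distance $\varrho$ of $\Gamma_\xi$.
\end{itemize}
There is also a transition function for which (a) holds.
\end{theorem}

Compared with \cite[Theorem 1.1]{HK23}, part (a) has a linear $Z_+$, one function $\phi$, no tuning of $\lambda$, no restriction on $\eps$, and infinitely many limit cycles. These shrink to the two-fold as $\eps\to0$. The limit cycles in (b) are of canard type and of size $\OO(1)$, as in \cite{HK23}, and they show that every $\Gamma_\xi$ has infinite cyclicity.

If $\phi$ is allowed to depend on $k$, then limit cycles of size $\OO(1)$ need no parameter, and their positions can be prescribed.

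\begin{theorem}\label{large}
\begin{itemize}
\item[(a)] Consider \eqref{model} with $c=\lambda=1$. For any $k$ and any $0<\xi_1<\dots<\xi_k$, there is a regularization function such that \eqref{reg} has, for all small $\eps>0$, $k$ hyperbolic limit cycles which converge to $\Gamma_{\xi_1},\dots,\Gamma_{\xi_k}$ as $\eps\to0$.
\item[(b)] Let $Z_\pm=(\mp(1+\nu x)-y,\;x\pm\nu y)$. For all but countably many $\nu\in\,]0,1[$, the same holds with a transition function, and with the crossing cycles $x^2+2(1+\nu x)|y|+y^2=\xi_l^2$ in place of $\Gamma_{\xi_l}$.
\end{itemize}
\end{theorem}

In particular, the bound two in \cite{HK24,HKPS} fails when the slow divergence-integral vanishes identically, and no other bound independent of $\phi$ can replace it.

Next, the phenomenon in Theorem \ref{main}(a) is not special to \eqref{model}. Let $Z_\pm$ be smooth in $(x,y,\lambda)$, and consider the following conditions at $(x,y,\lambda)=0$:
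\begin{itemize}
\item[(B1)] $Y_\pm=0$, $X_+X_-<0$ and $X_-\partial_xY_+-X_+\partial_xY_->0$;
\item[(B2)] $\partial_\lambda Y_+\,\partial_xY_-\neq\partial_\lambda Y_-\,\partial_xY_+$;
\item[(B3)] $X_+\dv Z_-\neq X_-\dv Z_+$.
\end{itemize}
Condition (B1) holds at all two-folds of type $VI_3$ and $II_2$ in the classification of \cite{KRG}. Condition (B2) is the usual versality condition, and (B3) is generic.

\begin{theorem}\label{generic}
Assume (B1)--(B3). There are $\Lambda\in\{-1,1\}$ and a regularization function $\phi$ such that, for $\lambda=\Lambda\eps$, the following holds in any neighborhood of the origin.
\begin{itemize}
\item[(a)] The number of hyperbolic limit cycles of \eqref{reg} tends to infinity as $\eps\to0$.
\item[(b)] If $Z_\pm$ are linear and $\lambda$ enters only through terms $\lambda\ell_\pm$, $\ell_\pm\in\R$, added to $Y_\pm$, then this number is infinite for every small $\eps>0$.
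\end{itemize}
One can also take $\phi$ to be a transition function. If $\partial_yY_+\,\partial_xY_-\neq\partial_yY_-\,\partial_xY_+$ at the origin, then (B2) is not needed and one can take $\Lambda=0$.
\end{theorem}

This determines all degrees for which a bound exists.

\begin{corollary}\label{degree}
Let $n_\pm\ge0$. If $n_+=n_-=0$, no system \eqref{reg} with $\deg Z_\pm\le n_\pm$ has a periodic orbit. In every other case, some such system has infinitely many hyperbolic limit cycles in a compact set.
\end{corollary}

In \cite{HK23} the unboundedness is attributed to the freedom in choosing smooth functions $\phi_k$. Our last result shows that one elementary analytic function is enough.

\begin{theorem}\label{analytic}
Let $Z_+=(0,y)$, $Z_-=(-1-y,x)$ and
\[
\phi=\frac{\chi}{1+\chi},\qquad \chi(u)=\frac{e^{2u}-1+\frac12e^u\sin u}{u}.
\]
Then $\phi$ is a real analytic regularization function. For $0<\alpha<\beta<1$ and all small $\eps>0$, system \eqref{reg} has at least $\frac{\beta-\alpha}{\pi\eps}-2$ hyperbolic limit cycles, each $\OO(\eps)$-close to a circle $x^2+(y+1)^2=r^2$ with $r\in[\alpha,\beta]$.
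\end{theorem}

Two questions remain. We do not know whether the number of \emph{canard} limit cycles can be unbounded with both $Z_\pm$ and $\phi$ fixed. We also prove nothing about a prescribed standard function, such as $\frac12(1+\tanh u)$.

The proofs do not use the slow divergence-integral. We choose $\phi$ so that \eqref{reg} is exactly a Li\'enard system with a center, and then we perturb $\phi$. A reduction to Li\'enard systems is also used in \cite{HP}, where non-monotonicity produces slow-fast Hopf and jump points. The scaling near the two-fold, and the dependence of the small limit cycles on $\phi$, go back to Kristiansen and Hogan \cite{KH} and to Bonet-Rev\'es, Larrosa and Seara \cite{BLS}. It is classical that oscillating damping can give a Li\'enard equation infinitely many limit cycles, see e.g.\ \cite{DH}.

\subsection{Overview}
In Section \ref{sec2} we put \eqref{model} into Li\'enard form. In Section \ref{sec3} we describe two difference maps for Li\'enard systems. Theorems \ref{main}, \ref{large} and \ref{generic} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, and the analytic example is treated in Section \ref{sec7}. Appendix \ref{app} constructs the oscillating function used in Section \ref{sec4}.

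\section{The two-fold model}\label{sec2}
In \eqref{model} we have $Y_\pm(x,0)=\pm x$, so there is stable sliding for $x<0$ and unstable sliding for $x>0$. The sliding vector-field is $\dot x=\frac12$. The slow divergence-integral of \cite{HK23} along $\Gamma_\xi$ equals $\int_{-\xi}^\xi4x\,\phi'(\phi^{-1}(\frac12))\,dx=0$.

Our starting point is that \eqref{reg} is integrable in $y<0$ when $\phi(u)=1/(2-u)$ for $u\le0$. The next lemma describes the perturbations of this function. Primes denote derivatives of functions of one variable, and dots denote time derivatives, also after a change of time.

\begin{lemma}\label{lienard}
Let $f$ be a Schwartz function which vanishes on $]-\infty,2]$ and satisfies $|f|\le\frac12$ and $|sf'(s)|<\frac12$. Then there is a regularization function with
\begin{equation}\label{phif}
\phi(-s)=\Bigl(2+\frac{s}{1+f(s)}\Bigr)^{-1},\qquad s\ge0.
\end{equation}
In the half-plane $y<0$, put $s=-y/\eps$ and $v=x+\lambda\eps$. Then \eqref{reg}, with $Z_\pm$ as in \eqref{model}, becomes after a change of time
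\begin{equation}\label{L}
\dot s=v+\lambda\eps f(s),\qquad \dot v=-\eps G_1'(s)-c\eps^2G_2'(s),
\end{equation}
where
\[
G_1(s)=\int_2^s\Bigl(1-\frac{1+f(u)}{u}\Bigr)du,\qquad G_2(s)=s+\int_2^sf(u)\,du .
\]
\end{lemma}
\begin{proof}
Put $w=s/(1+f)$. Then $w'=(1+f-sf')/(1+f)^2>0$, which gives (A2) on $]-\infty,0]$. The function $f(1/t)$ is flat at $t=0$, and
\[
\phi(-1/t)=\frac{t(1+f(1/t))}{1+2t(1+f(1/t))}.
\]
This gives (A1) and (A3) at $-\infty$. We extend $\phi$ smoothly to $u>0$ with $\phi'>0$ and $\phi(u)=1-1/u$ for large $u$.

Dividing \eqref{reg} by $\phi$ gives the vector-field $Z_++(1+w)Z_-$, that is,
\[
\dot x=1-c\eps s-w,\qquad \eps\dot s=wx+\lambda\eps s .
\]
Multiplying by $\eps/w>0$ and using $s/w=1+f$, we obtain \eqref{L}.
\end{proof}

The function $G_1$ has a nondegenerate minimum at $s=1$ and no other critical point. It tends to $\infty$ at both ends of $]0,\infty[$.

\begin{lemma}\label{limit}
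Let $c\in\{0,1\}$ and $|\lambda|\le1$. As $\eps\to0$, the curve
\[
\tfrac12v^2+\eps G_1(s)+c\eps^2G_2(s)=\tfrac12\xi^2,\qquad s>0,
\]
drawn in the $(x,y)$-plane, converges to $\Gamma_\xi$. The convergence is uniform in $\lambda$ and in $\xi$ in compact subsets of $]0,\infty[$.
\end{lemma}
\begin{proof}
We have $G_1=s-\log s+\OO(1)$ and $G_2=s+\OO(1)$ on $]0,\infty[$. On the part $s\ge1$ of the curve, $s=\OO(\eps^{-1})$, and the equation reads $\frac12x^2-y=\frac12\xi^2+\OO(\eps\log\eps^{-1})$. The rest of the curve is an arc in $-\eps\le y<0$, $|x|\le\xi+o(1)$, which joins two points with $x=\pm\xi+o(1)$.
\end{proof}

\section{The difference maps}\label{sec3}
\subsection{Small perturbations of a center}\label{sec31}
Consider
\begin{equation}\label{LF}
\dot s=v+F(s),\qquad\dot v=-G'(s),
\end{equation}
with $F$ and $G$ smooth on a compact interval $J$. Assume that $G$ has a nondegenerate minimum at an interior point $s_0$ and no other critical point. The function $H=\frac12v^2+G(s)$ satisfies $\dot H=FG'$.

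We call an interior point $r>s_0$ \emph{admissible} if $G(\bar r)=G(r)$ for some interior point $\bar r<s_0$. We then write $\gamma_r$ for the oval $H=G(r)$, and define the Melnikov function
\begin{equation}\label{M}
M_F(r)=\oint_{\gamma_r}FG'\,d\tau=\sqrt2\int_{\bar r}^r\frac{F(s)G'(s)}{\sqrt{G(r)-G(s)}}\,ds,
\end{equation}
where $\tau$ is the time of the system with $F=0$.

Follow the orbit of \eqref{LF} through $(r,-F(r))$, forward and backward, until it meets the half-line $\{v=0,\ s<s_0\}$. Let $\Delta(r)$ be the value of $H$ at the forward end point minus its value at the backward end point. The point of the next estimate is that it only involves
\[
\|F\|_r:=\max_{0\le j\le3}\ \sup\{|F^{(j)}(s)|:\ s\in J,\ s\le r\}.
\]

\begin{proposition}\label{small}
Let $R$ be a compact interval of admissible points. There are $c_0,C>0$, depending only on $G$ and $R$, with the following property. If $r\in R$ and $\|F\|_r\le c_0$, then $\Delta$ is defined and smooth near $r$, and
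\[
|\Delta(r)-M_F(r)|+|\Delta'(r)-M_F'(r)|\le C\|F\|_r^2 .
\]
If $r$ is a simple zero of $\Delta$, then the orbit is a hyperbolic limit cycle. It lies within distance $C\|F\|_r$ of $\gamma_r$, and $r$ is the maximum of $s$ on it.
\end{proposition}
\begin{proof}
Let $F_0$ be any function with $\|F_0\|_{C^3(J)}\le1$. Let $D(\rho,\mu)$ be the difference map for $F=\mu F_0$, with $\rho$ in a neighborhood of $R$ and $|\mu|$ small. The vector-field and the initial point are $C^3$ in $(s,v,\rho,\mu)$, with bounds independent of $F_0$. The arcs meet the half-line transversally. Hence $D$ is $C^3$, with bounds independent of $F_0$, and the arcs are $\OO(\mu)$-close to $\gamma_\rho$. From $\dot H=\mu F_0G'$ we get $D(\rho,0)=0$ and $\partial_\mu D(\rho,0)=M_{F_0}(\rho)$. Taylor's formula in $\mu$ then gives
\begin{equation}\label{taylor}
|D-\mu M_{F_0}|+|\partial_\rho D-\mu M_{F_0}'|\le C\mu^2 .
\end{equation}

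Along the two arcs, $s(\tau)$ satisfies $s(0)=\rho$ and $\dot s(0)=0$, and it is $C^2$-close to the unperturbed solution. The latter has a nondegenerate maximum at $\tau=0$ and is smaller than $\rho$ on the rest of the arcs. So the arcs lie in $s\le\rho$ for small $\mu$.

Now replace $F$ on $s>r$ by its cubic Taylor polynomial at $r$. The new function can be written as $\mu F_0$ with $\|F_0\|_{C^3(J)}\le1$ and $|\mu|\le C\|F\|_r$. By the previous paragraph and \eqref{M}, the replacement changes neither $\Delta(\rho)$ nor $M_F(\rho)$ for $\rho\le r$. By transversality, $\Delta$ is defined and smooth on both sides of $r$. So the values and the derivatives at $r$ are unchanged, and \eqref{taylor} gives the estimate.

Finally, the curve $v=-F(s)$ is transverse to the flow at $s=r$, and $H$ is a regular coordinate on the half-line. Hence zeros of $\Delta$ give periodic orbits, and simple zeros give hyperbolic ones.
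\end{proof}

We will count zeros with the following observation.

\begin{lemma}\label{count}
Let $g$ be a $C^1$ function on an interval. Let $a_1,a_2$ be continuous and nowhere zero, let $\theta$ be continuous and strictly monotone, and suppose that
\[
|g/a_1-\sin\theta|\le\tfrac14,\qquad|g'/a_2-\cos\theta\mp\sin\theta|\le\tfrac14
\]
for one choice of sign. Then all zeros of $g$ are simple. If the range of $\theta$ has length $L\le\infty$, there are at least $L/\pi-2$ of them.
\end{lemma}
\begin{proof}
The function $g$ changes sign between consecutive points where $|\sin\theta|=1$. At a zero, $|\sin\theta|\le\frac14$, so $|\cos\theta|>\frac34$ and $|g'/a_2|>\frac14$.
\end{proof}

\subsection{Passage through a strip}\label{sec32}
Next, consider
\begin{equation}\label{strip}
\dot s=v+\eps F(s),\qquad\dot v=-\eps G_1'(s)-\eps^2G_2'(s),
\end{equation}
where $F,G_1,G_2$ are smooth and $F$ vanishes outside $[s_-,s_+]$. Here $H=\frac12v^2+\eps G_1+\eps^2G_2$ is conserved outside the strip $s_-\le s\le s_+$.

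For $h>0$ and small $\eps$, the line $s=s_-$ contains two points with $H=h$, one with $v>0$ and one with $v<0$. Follow their orbits across the strip, forward and backward respectively. Let $\Delta(h,\eps)$ be the difference of the values of $H$ at $s=s_+$. In our applications the level curves of $H$ close up on both sides of the strip. Simple zeros of $\Delta(\cdot,\eps)$ then give hyperbolic limit cycles.

\begin{proposition}\label{series}
For $h$ in a compact subset of $]0,\infty[$ and small $\eps$, we have the convergent expansion
\begin{equation}\label{exp}
\Delta(h,\eps)=\sum_{i,j\ge0}\mu_{ij}\,\eps^{1+i+2j}h^{1/2-i-j},\qquad\mu_{00}=0,
\end{equation}
which may be differentiated in $h$. There are universal constants $c_{ij}\ne0$ such that
\begin{equation}\label{mu}
\mu_{ij}=c_{ij}\int_{s_-}^{s_+}F'\,G_1^i\,G_2^j\,ds+\OO(\|F\|_\infty^2),
\end{equation}
uniformly for $G_1,G_2$ bounded in $C^1$. If $F,G_1,G_2$ depend polynomially on some parameters, then so does each $\mu_{ij}$.
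\end{proposition}
\begin{proof}
Put $A=\eps/h$, $B=\eps/\sqrt h$, $U=AG_1+B^2G_2$ and $H=hK$. Since $\dot H=\eps FhU'$, the orbit with $v>0$ satisfies
\begin{equation}\label{K}
\frac{dK}{ds}=\frac{BFU'}{BF+\sqrt{2(K-U)}},\qquad K(s_-)=1 .
\end{equation}
The orbit with $v<0$ satisfies the same equation with $-B$ in place of $B$. The solution $K(s;A,B)$ is analytic in $(A,B)$ near $(0,0)$. Therefore
\[
\Delta=h\bigl(K(s_+;A,B)-K(s_+;A,-B)\bigr)=h\sum_{i,j\ge0}\mu_{ij}A^iB^{2j+1}.
\]
This is \eqref{exp}. We have $\mu_{00}=0$ because the right hand side of \eqref{K} has no linear term in $(A,B)$.

The Taylor coefficients of $K$ are found recursively, by integrating polynomials in $F$, $G_1$, $G_2$, $G_1'$, $G_2'$ and the earlier coefficients. This gives the last claim. The part of $K(s_+)-1$ which is linear in $F$ is
\[
\frac{B}{\sqrt2}\int_{s_-}^{s_+}\frac{FU'}{\sqrt{1-U}}\,ds=\sqrt2\,B\int_{s_-}^{s_+}F'\sqrt{1-U}\,ds .
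\]
Expanding the square root gives \eqref{mu} with $c_{ij}=2\sqrt2\,(-1)^{i+j}\binom{1/2}{i+j}\binom{i+j}{j}$.
\end{proof}

Let $\mathcal I_k=\{(i,j):\ i,j\ge0,\ 0<i+2j\le2k\}$.

\begin{lemma}\label{prescribe}
Let \eqref{strip} depend on $t\in\R^{\mathcal I_k}$. Suppose that $t\mapsto(\mu_{ij})_{(i,j)\in\mathcal I_k}$ vanishes at $t=0$ and is a local diffeomorphism there. Given $0<h_1<\dots<h_k$, there are arbitrarily small $t$ for which $\Delta(\cdot,\eps)$ has $k$ simple zeros, converging to $h_1,\dots,h_k$ as $\eps\to0$.
\end{lemma}
\begin{proof}
For small $\rho\neq0$, choose $t$ so that $\mu_{ij}=0$ for $i+2j<2k$ and
\[
\sum_{j=0}^k\mu_{2k-2j,\,j}\,h^j=\rho\prod_{l=1}^k(h-h_l).
\]
By \eqref{exp}, $\Delta=\rho\,\eps^{2k+1}h^{1/2-2k}\bigl(\prod_l(h-h_l)+\OO(\eps)\bigr)$, where the remainder is $\OO(\eps)$ in $C^1$. The implicit function theorem gives the result.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}
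Let
\begin{equation}\label{W}
W(h)=e^{-h^{1/4}-h^{-1/4}}\sin\bigl(h^{1/4}-h^{-1/4}\bigr)\quad(h>0),\qquad W(h)=0\quad(h\le0).
\end{equation}
We construct $\phi$ so that the Melnikov function is a multiple of $W$. The zeros of $W$ near $0$ will give (a), and its large zeros will give (b).

By Lemma \ref{abel} in the appendix, for each $\kappa>0$ there is a Schwartz function $\eta=\kappa\eta_0$, vanishing on $]-\infty,0]$, such that
\begin{equation}\label{eta}
\int_0^h\frac{\eta(t)}{\sqrt{h-t}}\,dt=\kappa W(h).
\end{equation}
Fix $\kappa$ so small that $|\eta(t)|\le\frac12$ and $(2+4t)|\eta'(t)|<\frac12$ for $t\ge0$. Define $G$ on $[2,\infty[$ by
\[
G'=1-\frac{1+\eta(G)}{s},\qquad G(2)=0 .
\]
Then $\frac14\le G'\le1$, so $s\le2+4G(s)$. By induction, all derivatives of $G$ of positive order are bounded. Put $f=\eta\circ G$ for $s\ge2$ and $f=0$ for $s\le2$. This function satisfies the hypotheses of Lemma \ref{lienard}. We let $\phi$ be the regularization function given by that lemma. Notice that $G=G_1$ on $[2,\infty[$; from now on $G$ denotes $G_1$ on all of $]0,\infty[$.

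Put $v=\sqrt\eps\,V$ and $\delta=\lambda\sqrt\eps$. After a rescaling of time, \eqref{L} with $c=0$ becomes
\[
\dot s=V+\delta f(s),\qquad\dot V=-G'(s).
\]
This has the form \eqref{LF} with $s_0=1$, and every $r>1$ is admissible for a large enough $J\subset\,]0,\infty[$. For $r\ge2$, the substitution $t=G(s)$ in \eqref{M} and the identity \eqref{eta} give
\begin{equation}\label{MW}
M_{\delta f}(r)=\sqrt2\,\kappa\delta\,W(h),\qquad h=G(r).
\end{equation}

\subsection{Infinitely many limit cycles}
Fix any $\delta\ne0$ and let $h\to0^+$. By Lemma \ref{abel}, $\|\delta f\|_r=\OO(e^{-\frac34h^{-1/4}})$. So Proposition \ref{small} applies for small $h$. Regarding $\Delta$ as a function of $h$, it gives
\[
\frac{\Delta}{\sqrt2\kappa\delta}=W+\OO(e^{-\frac32h^{-1/4}}),\qquad
\frac{\Delta'}{\sqrt2\kappa\delta}=W'+\OO(e^{-\frac32h^{-1/4}}).
\]
With $\theta=h^{1/4}-h^{-1/4}$ and $a_1=e^{-h^{1/4}-h^{-1/4}}$, the right hand sides are
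\[
a_1(\sin\theta+o(1))\qquad\text{and}\qquad a_1\theta'(\cos\theta+\sin\theta+o(1)).
\]
Since $\theta\to-\infty$, Lemma \ref{count} gives infinitely many simple zeros, accumulating at $r=2$.

The corresponding hyperbolic limit cycles converge to $\gamma_2$. On $\gamma_2$ we have $0<s\le2$ and $V^2\le2(1-\log2)<1$. Hence infinitely many of the limit cycles lie in $|V|\le1$, $0<s\le3$. Since $x=\sqrt\eps V-\lambda\eps$ and $y=-\eps s$, this proves (a).

For the last claim of the theorem, take a transition function $\widetilde\phi$ with $\widetilde\phi(u)=\phi(4u)$ on $[-\frac34,0]$. In the strip $-\frac34\eps\le y\le0$, the system given by $(\widetilde\phi,\eps)$ equals the one given by $(\phi,\eps/4)$. So (a) holds for $\widetilde\phi$ as well.

\subsection{Canard limit cycles}
For $n\in\mathbb N$, define $h_n$ by $h_n^{1/4}-h_n^{-1/4}=n\pi$, and define $r_n>2$ by $G(r_n)=h_n$. Each $h_n$ is a simple zero of $W$, and $h_n^{1/4}=n\pi+o(1)$.

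Choose disjoint compact neighborhoods $R_n$ of the points $r_n$. By Proposition \ref{small} and \eqref{MW}, $\Delta/\delta\to\sqrt2\kappa\,W\circ G$ in $C^1(R_n)$ as $\delta\to0$. Hence there is $\delta_n>0$ such that, for $0<|\delta|\le\delta_n$, there is a hyperbolic limit cycle within distance $1$ of $\gamma_{r_n}$, with $\max s\in R_n$. Choose a continuous function $\lambda_c$ with $\lambda_c(0)=0$ and
\[
0<\lambda_c(\eps)\le\min\bigl(\{\eps\}\cup\{\delta_n:\ n\le\eps^{-1}\}\bigr),\qquad0<\eps\le1 .
\]
For $0<|\lambda|\le\lambda_c(\eps)$, all these limit cycles with $n\le\eps^{-1}$ are present, and they are distinct.

In the $(x,y)$-plane, the $n$-th limit cycle is within distance $\sqrt\eps$ of the curve of Lemma \ref{limit} with $\xi$ equal to $\xi_n:=\sqrt{2\eps h_n}$. Take $\varrho'>0$ so small that $\Gamma_{\xi'}$ is within distance $\varrho/2$ of $\Gamma_\xi$ for $\xi'\in[\xi,\xi+\varrho']$. The number of $n$ with $\xi_n\in[\xi,\xi+\varrho']$ is asymptotic to
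\[
\frac{\sqrt{\xi+\varrho'}-\sqrt\xi}{\pi(2\eps)^{1/4}},
\]
and these $n$ satisfy $n\le\eps^{-1}$ for small $\eps$. By Lemma \ref{limit}, this proves (b). \qed

\section{Proof of Theorem \ref{large}}\label{sec5}
In both parts we apply Lemma \ref{prescribe} with $h_l=\frac12\xi_l^2$.

\subsection{Canard cycles}
Take $f=\sum_{(i,j)\in\mathcal I_k}t_{ij}b_{ij}$ with $b_{ij}\in C_c^\infty(]2,3[)$. For small $t$, Lemma \ref{lienard} applies. With $c=\lambda=1$ it gives a system \eqref{strip} with $F=f$ and $[s_-,s_+]=[2,3]$. The level curves of $H$ close up on both sides of the strip, because $\eps G_1+\eps^2G_2\to\infty$ at both ends of $]0,\infty[$, and its only critical value is $\OO(\eps)$.

At $t=0$ all $\mu_{ij}$ vanish. By \eqref{mu}, the derivative of $\mu_{ij}$ at $f=0$ in the direction $b$ is
\[
-c_{ij}\int_2^3b\,\bigl(G_1^iG_2^j\bigr)'ds,\qquad G_1=s-\log s-2+\log2,\quad G_2=s .
\]
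Since $\log s$ is transcendental over $\R(s)$, the functions $G_1^iG_2^j$, $i,j\ge0$, are linearly independent. They include the constant $1$, so their derivatives are independent for $(i,j)\neq(0,0)$. Hence the above functionals on $C_c^\infty(]2,3[)$ are independent, and we can take the $b_{ij}$ to be a dual family.

Lemma \ref{prescribe} now gives $k$ hyperbolic limit cycles, and $H=h_l+o(1)$ along the $l$-th one. By Lemma \ref{limit} it converges to $\Gamma_{\xi_l}$. This proves (a).

\subsection{Crossing cycles}
Let $S$ be smooth, with $S(s)=|s|$ for $|s|\ge1$ and $S''>0$ on $]-1,1[$. Then $\phi=\frac12(1+S')$ is a transition function. With $s=y/\eps$, system \eqref{reg} reads
\[
\dot x=-S'(s)(1+\nu x)-y,\qquad\dot y=x+\nu S'(s)y .
\]
Put $v=x+\eps\nu S(s)$ and multiply the vector-field by $\eps$. We obtain \eqref{strip} with $[s_-,s_+]=[-1,1]$ and
\[
F=\nu(sS'-S),\qquad G_1=S,\qquad G_2(s)=\int_0^su\bigl(1-\nu^2S'(u)^2\bigr)du .
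\]
For $0<\nu<1$, the level curves of $H$ close up on both sides of the strip. As $\eps\to0$,
\[
2H\to(x+\nu|y|)^2+2|y|+(1-\nu^2)y^2=x^2+2(1+\nu x)|y|+y^2 .
\]
It therefore suffices to verify the hypothesis of Lemma \ref{prescribe}.

Fix an even function $S_0$ of the above type such that $S_0=s+\omega$, with $\omega=e^{-1/(1-s)}$, for $s<1$ close to $1$. For $S=S_0$ the right hand side of \eqref{K} is odd in $s$. So $K(1)=K(-1)$, and all $\mu_{ij}$ vanish. Now take $S=S_0+\sum_{\mathcal I_k}t_{ij}b_{ij}$ with $b_{ij}\in C_c^\infty(]-1,1[)$. By Proposition \ref{series}, $\mu_{ij}/\nu$ is a polynomial in $(t,\nu)$, and its value at $\nu=0$ is
\begin{equation}\label{nu0}
2^{-j}c_{ij}\int_{-1}^1s^{2j+1}S^iS''\,ds .
\end{equation}

We claim that the derivatives at $S_0$ of the functionals \eqref{nu0}, $(i,j)\in\mathcal I_k$, are linearly independent. A linear combination of the functionals has the form $\int P(s,S)S''ds$, where $P$ is a combination of the monomials $s^{2j+1}S^i$, $(i,j)\ne(0,0)$. Suppose that its derivative at $S_0$ vanishes on $C_c^\infty(]-1,1[)$. Integration by parts gives
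\[
\frac{d^2}{ds^2}P(s,S_0)+\partial_SP(s,S_0)\,S_0''=0 .
\]
Write $P(s,s+\omega)=\sum_nP_n(s)\omega^n$ with polynomials $P_n$. Near $s=1$ the equation becomes
\[
\sum_n\bigl((P_n\omega^n)''+nP_n\omega^{n-1}\omega''\bigr)=0 .
\]
The $n$-th term is $\omega^nQ_n$ with $Q_n$ rational. Since $\omega$ is flat at $s=1$, every $Q_n$ vanishes. If $n\ge1$ and $P_n\neq0$, then
\[
Q_n=(n^2+n)P_n(s)(1-s)^{-4}\bigl(1+\OO(1-s)\bigr)\neq0,
\]
a contradiction. Hence $P=P_0(s)$ and $P_0''=0$. As the monomials $1$ and $s$ do not occur in $P$, we get $P=0$. This proves the claim.

Choose the $b_{ij}$ dual to these derivatives. The Jacobian determinant of $t\mapsto(\mu_{ij}/\nu)_{\mathcal I_k}$ at $t=0$ is then a polynomial in $\nu$ which is nonzero at $\nu=0$. So it has finitely many roots. If $\nu$ avoids these roots for every $k$, then Lemma \ref{prescribe} applies for every $k$. This proves (b). \qed

\section{Proof of Theorem \ref{generic}}\label{sec6}
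We first find a perturbation which works for every potential $G$.

\begin{lemma}\label{osc}
Let $G$ be as in Section \ref{sec31} and let $s_1$ be admissible. Put
\begin{equation}\label{fosc}
f(s_1+t)=e^{-1/t}\sin(1/t)\quad(t>0),\qquad f(s)=0\quad(s\le s_1).
\end{equation}
Then $M_f$ has infinitely many simple zeros accumulating at $s_1$. For every $\delta\ne0$, system \eqref{LF} with $F=\delta f$ has infinitely many hyperbolic limit cycles accumulating on $\gamma_{s_1}$.
\end{lemma}
\begin{proof}
For $r=s_1+t$ with $t>0$ small, \eqref{M} gives
\[
M_f(r)=\int_0^tf(r-\zeta)L(r,\zeta)\,\zeta^{-1/2}d\zeta,\qquad
L(r,\zeta)=G'(r-\zeta)\sqrt{\frac{2\zeta}{G(r)-G(r-\zeta)}}.
\]
The function $L$ is smooth and positive near $(s_1,0)$. The derivative $M_f'$ is given by the same integral with $f'L+f\partial_rL$ in place of $fL$.

Let $\sigma=1-i$, so that $f(s_1+t)=\im e^{-\sigma/t}$. Substitute $\zeta=t^2u$ and use
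\[
e^{-\sigma/(t-\zeta)}=e^{-\sigma/t}e^{-\sigma u/(1-tu)} .
\]
For $t\le1$ and $0\le u<1/t$ we have $(1-tu)^{-2}e^{-u/(1-tu)}\le Ce^{-u/2}$. So dominated convergence gives, as $t\to0^+$,
\[
M_f=t\im\bigl(e^{-\sigma/t}(\beta+o(1))\bigr),\qquad M_f'=t^{-1}\im\bigl(e^{-\sigma/t}(\sigma\beta+o(1))\bigr),
\]
where $\beta=L(s_1,0)\sqrt{\pi/\sigma}\ne0$. With $\theta=1/t+\arg\beta$, this reads
\[
M_f=|\beta|te^{-1/t}(\sin\theta+o(1)),\qquad M_f'=-|\beta|t^{-1}e^{-1/t}(\cos\theta-\sin\theta+o(1)).
\]
Since $\|f\|_r=\OO(t^{-6}e^{-1/t})$, Proposition \ref{small} shows that $\Delta/\delta$ and $\Delta'/\delta$ have the same asymptotics. Both claims follow from Lemma \ref{count}.
\end{proof}

\subsection{The choice of $\phi$}
Write $(X,Y)=pZ_++(1-p)Z_-$. Let
\[
a=X,\quad b=\partial_xX,\quad c=\partial_yX,\quad m=\partial_xY,\quad d=\partial_yY,\quad\ell=\partial_\lambda Y,\quad q=\tfrac12\partial_x^2Y,
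\]
all evaluated at $(x,y,\lambda)=0$. These are affine functions of $p$. By (B1), $a$ has a unique zero $p_0\in\,]0,1[$, and
\[
a'\,m(p_0)=X_+\partial_xY_--X_-\partial_xY_+<0 .
\]
By (B3), $(b+d)(p_0)\neq0$. The Wronskians $D=d'm-dm'$ and $E=\ell'm-\ell m'$ are constants. Condition (B2) says that $E\ne0$, and the last hypothesis of the theorem says that $D\neq0$. Accordingly, choose $(s_0,\Lambda)=(0,\pm1)$ or $(s_0,\Lambda)=(\pm\frac12,0)$, with the sign such that
\[
(Ds_0+\Lambda E)\,m(p_0)\,(b+d)(p_0)<0 .
\]

From now on the coefficients are evaluated at $p=\phi(s)$. We define $\phi$ near $s_0$ by the differential equation
\begin{equation}\label{ode}
(Ds+\Lambda E)\,\phi'=m^2f'(s)-m(b+d)+aq,\qquad\phi(s_0)=p_0 .
\end{equation}
First let $f=0$. Then $\phi'(s_0)>0$. On a small interval $[s_0-\rho,s_0+\rho]\subset\,]-1,1[$ we have
\[
Ds+\Lambda E\ne0,\qquad\phi'>0,\qquad0<\phi<1,\qquad m\neq0 .
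\]
On this interval, a function $G$ with $G'=-a/m$ has a nondegenerate minimum at $s_0$ and no other critical point.

Fix an admissible point $s_1$, and now let $f$ be given by \eqref{fosc}. The solution of \eqref{ode} is unchanged for $s\le s_1$. So the listed properties persist on $J=[s_0-\rho,s_1+\rho']$ for some $\rho'>0$, and $s_1$ remains admissible. We extend $\phi|_J$ to a regularization function or to a transition function.

Put $n(s)=(d\,s+\Lambda\ell)/m$. Then $n'=d/m+(Ds+\Lambda E)\phi'/m^2$, so \eqref{ode} is equivalent to
\begin{equation}\label{id}
n'+\frac bm-\frac{aq}{m^2}=f' .
\end{equation}

\subsection{Conclusions}
For (a), put $\delta=\sqrt\eps$, $x=\delta v$, $y=\delta^2s$ and $\lambda=\Lambda\delta^2$. Multiply the vector-field by $\delta/m$; this may reverse time, which is harmless. We obtain the smooth family
\[
\dot s=v+\delta\Bigl(n+\frac qmv^2\Bigr)+\OO(\delta^2),\qquad\dot v=-G'+\delta\frac bmv+\OO(\delta^2).
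\]
For any smooth $g(s)$ we have $\oint_{\gamma_r}gG'd\tau=\oint_{\gamma_r}v^2g'd\tau$, because the difference of the integrands is the time derivative of $vg$ up to sign. Using this twice, together with \eqref{id}, the change of $H=\frac12v^2+G$ over one turn is
\[
\delta\oint_{\gamma_r}\Bigl(\frac bmv^2+G'n+G'\frac qmv^2\Bigr)d\tau+\OO(\delta^2)
=\delta\oint_{\gamma_r}v^2f'\,d\tau+\OO(\delta^2)=\delta M_f(r)+\OO(\delta^2).
\]
The remainder is $\OO(\delta^2)$ in $C^1$. So any finite set of simple zeros of $M_f$ gives as many hyperbolic limit cycles for small $\delta$. They lie at distance $\OO(\delta)$ from the origin. By Lemma \ref{osc}, this proves (a).

For (b), we have exactly $X=a+bx+cy$ and $Y=mx+dy+\lambda\ell$, and $q=0$. Put $y=\eps s$ and multiply the vector-field by $\eps/m$:
\[
\dot s=x+\eps n,\qquad\dot x=\eps\,\frac{a+bx+\eps cs}{m}.
\]
Define $v$ by $\sqrt\eps\,v=x+\eps(n-f)$. By \eqref{id}, $(n-f)'=-b/m$. After a rescaling of time we therefore get
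\[
\dot s=v+\sqrt\eps f(s),\qquad\dot v=-G_\eps'(s),\qquad G_\eps'=-\frac{a+\eps(cs-bn)}{m}.
\]
As $\eps\to0$, $G_\eps'\to G'$ in $C^1(J)$. So for small $\eps$ the function $G_\eps$ satisfies the assumptions of Section \ref{sec31}, and $s_1$ is admissible. Lemma \ref{osc}, applied for each such $\eps$, proves (b). \qed

\begin{proof}[Proof of Corollary \ref{degree}]
If $Z_\pm$ are constant, then $\dot z$ depends only on $y$. Along a periodic orbit $y$ would be monotone, hence constant, and then $\dot x$ would be constant. This is impossible.

The pair $Z_+=(-1,x+y)$, $Z_-=(1,\lambda)$ satisfies (B1)--(B3), so Theorem \ref{generic}(b) covers the case $n_+\ge1$. The reflection $y\mapsto-y$, with $\phi(u)$ replaced by $1-\phi(-u)$, covers the case $n_-\ge1$.
\end{proof}

\begin{remark}
Condition (B3) cannot simply be dropped. The pair $Z_+=(2,x)$, $Z_-=(-1,\lambda-x)$ satisfies (B1) and (B2), but has no limit cycles for any regularization function. Indeed, on the line $\phi=\frac12$ we have $\dot z=(\frac12,\frac\lambda2)$, so no periodic orbit meets this line. Off the line, the vector-field divided by $2\phi-1$ has divergence $-\lambda\eps^{-1}\phi'/(2\phi-1)^2$. This has a fixed sign or vanishes identically.
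\end{remark}

\section{An analytic example}\label{sec7}
\begin{proof}[Proof of Theorem \ref{analytic}]
We have $\chi(u)=\int_0^2e^{tu}dt+\frac12e^u\int_0^1\cos(tu)\,dt$. So $\chi$ is entire, and
\[
e^{-u}\chi'(u)=\int_{-1}^1(1+t)e^{tu}dt+\frac12\int_0^1\bigl(\cos(tu)-t\sin(tu)\bigr)dt\ge1-\frac{\sqrt2}2>0 .
\]
Here we used $\int_{-1}^1(1+t)e^{tu}dt\ge\int_{-1}^1(1-|t|)\cosh(tu)\,dt\ge1$. Thus $\chi$ increases from $0$ to $\infty$, and $\phi$ is analytic and satisfies (A1) and (A2). The functions $\chi(-1/t)-t$ and $1/\chi(1/t)$ are flat as $t\to0^+$, which gives (A3).

Dividing \eqref{reg} by $1-\phi$ gives the vector-field $Z_-+\chi(y/\eps)Z_+$. In the variables $s=y+1$ and $v=x-\eps$, this is \eqref{LF} with $G=\frac12s^2$ and
\[
F(s)=\eps e^{2(s-1)/\eps}+\tfrac12\eps\im e^{(1+i)(s-1)/\eps}.
\]
Let $I_1(z)=\frac1{2\pi}\int_0^{2\pi}e^{z\cos\tau}\cos\tau\,d\tau$ be the modified Bessel function. Then
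\[
M_F(r)=2\pi r\eps\Bigl(e^{-2/\eps}I_1(2r/\eps)+\tfrac12\im\bigl(e^{-(1+i)/\eps}I_1((1+i)r/\eps)\bigr)\Bigr).
\]
Both $I_1(z)$ and $I_1'(z)$ equal $(2\pi z)^{-1/2}e^z(1+\OO(z^{-1}))$ as $z\to\infty$ in $|\arg z|\le\pi/4$; see \cite[\S10.40]{NIST}. Moreover, $\|F\|_r=\OO(\eps^{-2}e^{(r-1)/\eps})$ for $r\le1$.

Put $\theta=(r-1)/\eps-\pi/8$ and $a_1=2^{-3/4}\sqrt{\pi r}\,\eps^{3/2}e^{(r-1)/\eps}$. Proposition \ref{small} then gives
\[
\Delta=a_1(\sin\theta+o(1)),\qquad\Delta'=\eps^{-1}a_1(\cos\theta+\sin\theta+o(1))
\]
as $\eps\to0$, uniformly for $r\in[\alpha,\beta]$. The result follows from Lemma \ref{count} and Proposition \ref{small}.
\end{proof}

\appendix
\section{An oscillating function with vanishing moments}\label{app}
Assumption (A3) is the reason why we need the solution of Abel's equation \eqref{eta} to decay rapidly. It does so because all moments of $W$ vanish. The function $W$ is a variant of the classical examples of Stieltjes \cite{St}.

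\begin{lemma}\label{abel}
Let $W$ be given by \eqref{W}, and put
\[
\eta_0(t)=\frac1\pi\int_0^\infty W'(t-\zeta)\,\zeta^{-1/2}d\zeta .
\]
Then $\eta_0$ is a Schwartz function which vanishes on $]-\infty,0]$, and
\[
\int_0^h\eta_0(t)(h-t)^{-1/2}dt=W(h),\qquad h>0.
\]
For each $j$, we have $\sup_{[0,h]}|\eta_0^{(j)}|=\OO(e^{-\frac34h^{-1/4}})$ as $h\to0^+$.
\end{lemma}
\begin{proof}
The function $W$ is a Schwartz function, and each of its derivatives is $\OO(e^{-\frac34h^{-1/4}})$ as $h\to0^+$. Hence $\eta_0$ is smooth and vanishes on $]-\infty,0]$. For $t>0$,
\begin{equation}\label{etaj}
\eta_0^{(j)}(t)=\frac1\pi\int_0^tW^{(j+1)}(u)(t-u)^{-1/2}du ,
\end{equation}
which gives the bound near $0$. The integral identity follows from Fubini's theorem and $\int_u^h(t-u)^{-1/2}(h-t)^{-1/2}dt=\pi$.

It remains to prove rapid decay. On the upper half-plane consider
\[
\Phi(z)=\exp\bigl(-\sqrt2\,(-z)^{1/4}-\sqrt2\,(-z)^{-1/4}\bigr),
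\]
with principal branches. It satisfies $|\Phi(z)|\le\exp(-|z|^{1/4}-|z|^{-1/4})$, and its boundary values on $\R$ have imaginary part $W$. Cauchy's theorem gives $\int_\R u^nW(u)\,du=0$ for all $n\ge0$. By integration by parts, all moments of all derivatives of $W$ vanish too.

Let $t\to\infty$ and fix $N$. The part $u\ge t/2$ of \eqref{etaj} is $\OO(t^{-N})$. For $u\le t/2$ we expand
\[
(t-u)^{-1/2}=\sum_{n<N}\binom{-1/2}{n}(-u)^nt^{-n-1/2}+\OO(u^Nt^{-N-1/2}).
\]
The remainder contributes $\OO(t^{-N})$. So does each term of the sum, since
\[
\int_0^{t/2}u^nW^{(j+1)}(u)\,du=-\int_{t/2}^\infty u^nW^{(j+1)}(u)\,du=\OO(t^{-N}).
\]
Thus $\eta_0^{(j)}(t)=\OO(t^{-N})$ for all $j$ and $N$.
\end{proof}

\end{document}
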